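\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\rE{{\mathrm E}}
\def\rP{{\mathrm P}}
\def\lam{\lambda}
\def\bPhi{\bar\Phi}
\def\pf#1{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
\textbf{\large An Exact Simes Inequality for Correlated Two-Sided\\ Gaussian Tests in Any Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}
Many error statements for variable selection rest on the Simes inequality. Whether it holds for two-sided Gaussian tests under arbitrary correlation is a long-standing question. We prove it for all nondegenerate correlation matrices at small levels, uniformly in the dimension. For every $\lam>0$ there is an $\alpha_0(\lam)>0$ such that the Simes test has size at most $\alpha$ whenever $\alpha\le\alpha_0(\lam)$ and the smallest eigenvalue of the correlation matrix is at least $\lam$. Equality holds only under independence. The number of tests, the signs and pattern of the correlations, and the largest eigenvalue are unrestricted. In regression, this gives finite-sample bounds on the number of false selections that hold simultaneously for all selection rules. The constant $\alpha_0(\lam)$ is not explicit, and the conjecture for singular matrices and for all levels remains open.

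\medskip\noindent
\textit{Some key words.} Confidence interval; False discovery rate; Log-concavity; Poisson approximation; Selection error; Simes inequality.

\section{Introduction}

Let $y=X\beta+\varepsilon$, where $X=(x_1,\ldots,x_p)$ is an $n\times p$ design and $\varepsilon\sim N(0,\sigma^2I_n)$. Suppose that each coefficient has a Gaussian $z$-statistic. We want to select variables with these statistics and say how many of the selections may be false. Huang, Ma, Zhang and Zhou (2013) constructed such statistics by semi-penalized estimation and thresholded them at an estimated false discovery rate (FDR). They identified the correlation among the statistics as a main unresolved difficulty.

The basic calibration in this problem is the inequality of Simes (1986). It is the guarantee of Benjamini and Hochberg (1995) when all nulls are true. It also underlies the procedures of Hochberg (1988) and Hommel (1988) and the post hoc bounds of Goeman and Solari (2011). It is known for two two-sided Gaussian tests (Samuel-Cahn (1996)) and under positive dependence (Sarkar (1998), Benjamini and Yekutieli (2001)). The absolute values of a Gaussian vector need not have this kind of positive dependence.

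Recent work has sharpened the question. Dobriban (2026) and Lei (2026) showed that the Benjamini--Hochberg rule can exceed its nominal FDR for correlated two-sided tests. Their examples contain false nulls and leave the Simes inequality open. Wei (2026) bounded the size of the Simes test by $e\alpha$ in all dimensions, and asked whether $e$ can be replaced by one. Zhang (2026) obtained the constant one for $m$ tests at levels below a cutoff that depends on $m$, and for three tests near level $0.05$. For growing $m$, Zhang's results require independent blocks, or covariance graphs, whose block sizes or degrees grow more slowly than $\log m$. Regression statistics are typically all correlated with one another and so fall outside these classes.

In this paper we obtain the constant one in every dimension, assuming only a lower bound on the smallest eigenvalue. The obstacle is that the inequality is an equality under independence and nearly an equality for many other matrices. An approximation with a small absolute error therefore cannot prove it. We construct a nonnegative quantity $\Delta$ that measures how conservative the test is, and show that the approximation errors are small \emph{relative to} $\Delta$. One ingredient is due to Wei (2026), who combined stopping on symmetric convex sets with Gaussian monotonicity. We apply this device to a log-concave Poisson model of the small $p$-values. The comparison with that model, at a vanishing relative cost, is the main new step.

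Section 2 describes the error statements. Section 3 gives the theorem and its consequences, and Section 4 discusses its limits. All proofs are in the Appendix.

\section{Method}

\subsection{The Simes test}
Let $Z\sim N_m(0,\Sigma)$, where $\Sigma=(\rho_{ij})$ is a correlation matrix. Put $\bPhi=1-\Phi$, $\Psi(b)=2\bPhi(b)$ and $P_j=\Psi(|Z_j|)$. The size of the Simes test at level $\alpha$ is
\begin{equation}\label{size}
Q_\Sigma(\alpha)=\rP\{P_{(k)}\le k\alpha/m\ \text{for some }1\le k\le m\}.
\end{equation}
It equals $\alpha$ when $\Sigma=I$. The Simes inequality is the statement $Q_\Sigma(\alpha)\le\alpha$.

\subsection{Selection with a bound on the number of errors}
Let $z_1,\ldots,z_p$ be statistics for the hypotheses $\beta_j=0$, with $p$-values $P_j=\Psi(|z_j|)$. Let $S$ be the support of $\beta$. For a set $\hat S$ of selected variables, define
\begin{equation}\label{vbar}
\bar V(\hat S)=\min_{1\le k\le p}\big[k-1+\#\{j\in\hat S:P_j>k\alpha/p\}\big].
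\end{equation}
This is the Simes post hoc bound (Goeman and Solari (2011), Blanchard, Neuvial and Roquain (2020)). It does not use the correlations. The set $\hat S$ may come from a threshold, a penalized fit or any other rule.

\subsection{Confidence intervals}
If $\hat\beta_j$ has standard deviation $\sigma_j$, the corresponding intervals are
\begin{equation}\label{ci}
\hat\beta_j\pm\sigma_j\Psi^{-1}(k\alpha/p),\qquad 1\le j\le p.
\end{equation}
The desired statement is that fewer than $k$ of them miss their targets, where $k$ may be chosen after seeing the data.

\section{Theoretical properties}

\subsection{The exact inequality}

\begin{theorem}\label{thm}
For every $\lam\in(0,1]$ there is an $\alpha_0(\lam)>0$ with the following property. For every $m\ge1$, every $m\times m$ correlation matrix $\Sigma\succeq\lam I$ and every $0<\alpha\le\alpha_0(\lam)$,
\[
Q_\Sigma(\alpha)\le\alpha .
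\]
Equality holds if and only if $\Sigma=I$.
\end{theorem}

The condition says that each statistic has an independent component of variance $\lam$. Thus the theorem covers every factor model whose residual variances are at least $\lam$, with any number of factors and loadings of either sign. The largest eigenvalue may be of order $m$. The theorem does not contain the results of Zhang (2026) and Wei (2026), since those allow singular matrices.

\subsection{Consequences for selection}

\begin{corollary}\label{cor}
Suppose that $(z_j:j\notin S)$ is centered Gaussian with unit variances and correlation matrix at least $\lam I$. The other statistics may depend on these in any way. Let $\alpha\le\alpha_0=\alpha_0(\lam)$.

(a) With probability at least $1-\alpha$, $|\hat S\setminus S|\le\bar V(\hat S)$ for all sets $\hat S$ simultaneously.

(b) The Hochberg and Hommel procedures have familywise error rate at most $\alpha$.

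(c) Let $v=q(p-|S|)/p\in(0,\alpha_0]$. The false discovery proportion of the Benjamini--Hochberg rule at level $q$ satisfies $\rP(\mathrm{FDP}\ge x)\le v/x$ for $x\ge v/\alpha_0$. Hence $\mathrm{FDR}\le v\{\log(1/v)+1/\alpha_0\}$.

(d) If $\hat\beta$ is Gaussian with mean $\beta$ and correlation matrix at least $\lam I$, then with probability at least $1-\alpha$, for every $k$, fewer than $k$ of the intervals (\ref{ci}) miss their targets.
\end{corollary}

For example, suppose that $\|x_j\|^2=n$ and $X'X/n\succeq\lam I$. Let $Q_S$ be the projection onto the orthogonal complement of the columns in $S$. The ideal statistics of Huang et al.\ (2013) for the null variables are $x_j'Q_S\varepsilon/(\sigma\|Q_Sx_j\|)$. The Gram matrix of the vectors $Q_Sx_j/\sqrt n$, $j\notin S$, is a Schur complement of $X'X/n$, and its diagonal entries are at most one. Their correlation matrix is therefore at least $\lam I$, and (a)--(c) apply.

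When $p>n$ this matrix is singular. One can then use $(1-\lam)^{1/2}z_j+\lam^{1/2}\xi_j$, with independent standard normal $\xi_j$. For these randomized statistics, (a)--(c) hold under \emph{every} Gaussian null correlation. The signals shrink by the factor $(1-\lam)^{1/2}$.

\subsection{Outline of the argument}
We write $Z=U+\lam^{1/2}\xi$, so that the tests are independent given $U$. At large ranks in (\ref{size}), the counts are close to their conditional means, which have nearly exact convex majorants. At small ranks we replace the exceedances by a Poisson process, whose probability of not rejecting is log-concave in $U$. Gaussian monotonicity then gives a main term $\alpha-\Delta$ with $\Delta\ge0$.

The remainder has two useful properties. It has mean exactly zero under independence, and it comes from coordinates that lie well beyond the rejection threshold. Its deviation from the independent case is controlled by a weighted sum of squared correlations. The Brascamp--Lieb inequality bounds this sum in terms of $\Delta$, and the rarity of such coordinates makes the remainder $o(\Delta)$.

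\section{Discussion}

Theorem \ref{thm} does not settle the full Simes conjecture. It excludes singular and nearly singular matrices, and its cutoff depends on $\lam$. We have no numerical value for $\alpha_0(\lam)$, so the theorem does not certify the level $0.05$. We have also assumed that the variances are known. What the theorem shows is that, for fixed $\lam$, no growth in dimension and no arrangement of the correlations can produce a violation at small levels.

The eigenvalue bound is used mainly to obtain conditional independence. Removing it would require a version of Lemma \ref{rem} in which the noise given $U$ is itself correlated.

\section{Appendix}

\pf{Notation and tools.}
We may assume that $m\ge2$ and $\lam\le1/2$. Put $\tau=\lam^{1/2}$ and write $Z=U+\tau\xi$, where $U\sim N(0,\Sigma-\lam I)$ and $\xi\sim N(0,I)$ are independent. Let
\[
N=m/\alpha,\quad t_k=\Psi^{-1}(k/N),\quad t=t_1,\quad K=\lceil t^{40}\rceil,\quad u=t_K .
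\]
We allow $K>m$. The constants $c,C>0$ depend only on $\lam$, and $\alpha$ is taken small in terms of $\lam$. Since $N\ge1/\alpha$, $t\sim(2\log N)^{1/2}$ is large, and $t-u\le C(\log t)/t$.

The symbol $\iota$ denotes a term of absolute value at most $e^{-ct^3}$. Multiplication by a fixed power of $N$ preserves this property. We write $a\preceq b$, for scalars, if $a\le t^Cb+\iota$. In expectations with polynomially bounded integrands we may discard the event $\max_j|U_j|>t^2$, at a cost $\iota$.

We use the following standard results.
\begin{itemize}
\item Marginals of log-concave functions are log-concave (Pr\'ekopa (1973)).
\item Let $h(s)=\int e^{-V(s,z)}dz$, where $V-|z|^2/2$ is convex, nonnegative and $C^2$ with polynomially bounded derivatives. Then $-(\log h)''(s)$ is at least the average of $\min_v(1,v')\nabla^2V(1,v')'$ under $e^{-V(s,\cdot)}/h(s)$ (Brascamp and Lieb (1976), Theorem 4.2).
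\item If $\mathcal K_L$ is the section at height $L$ of a convex set and $\gamma$ is standard Gaussian measure, then $\Phi^{-1}\{\gamma(\mathcal K_L)\}$ is concave in $L$ (Ehrhard (1983)).
\item A unit Poisson process $\Pi$ satisfies $\rP\{\Pi(j)<j,\ 1\le j\le J\}=\rE\{1-\Pi(J)/J\}_+$ (Tak\'acs (1967)). This is at least $cJ^{-3/2}$.
\item For a Poisson process, the expected sum over its points equals the integral, against the intensity, of the expectation with that point added (the Mecke formula).
\end{itemize}

For $0\le f\le1$ define $[f]_i(s)=\rE\{f(U)\mid Z_i=s\}$. If $f$ is even and log-concave, so is $h=[f]_i$. Hence $h$ is nonincreasing on $[0,\infty)$ and $h(0)\ge\rE f$. Given $Z_i=s$, the variable $U_i$ is $N\{(1-\lam)s,\lam(1-\lam)\}$, so $h$ is a Gaussian smoothing of a $[0,1]$-valued function. It follows that
\begin{equation}\label{lip}
|h'|\le1/\tau,\qquad |h'|\le Ch\{1+\log(1/h)\}^{1/2}.
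\end{equation}
Log-concavity gives $|h'(s)|/h(s)\ge\{h(0)-h(x)\}/x$ for $s\ge x>0$. Thus, if $h(x)\ge\zeta$ and $0<v\le\tau\zeta/2$,
\begin{equation}\label{slope}
\int_x^{x+v}|h'|\ge v\zeta\{h(0)-h(x)\}/(2x).
\end{equation}

\pf{A convex majorant.}
Define
\begin{gather*}
a_b(x)=1\{|x|>b\}+10\tau^{-2}(|x|-b-\tau)_+^2,\\
\psi(b,y)=\rP(|y+\tau\xi_1|>b),\qquad A(b,y)=\rE a_b(y+\tau\xi_1).
\end{gather*}
Primes on $\psi$ and $A$ denote derivatives in $y$. Let $\nu_b$ be the law on $(0,\infty)$ with density proportional to $a_b\phi$, and let $\bar\nu_b(s)=\nu_b(s,\infty)$.

\begin{lemma}\label{basic}
Let $8/\tau\le b\le t$.

(a) $A$ is even in $y$ and decreasing in $b$. Moreover $A''\ge c\psi$, $\psi\le A\le C(1+y^2)\psi$, and
\begin{gather*}
|A'|+|A''|+|\psi'|+|\psi''|\le Ct^2A,\\
(A-\psi+A^2)(b,y)\le C(1+y^4)\psi(b+\tau,y).
\end{gather*}

(b) $\rE a_b(Z_1)=\Psi(b)\{1+\epsilon(b)\}$ with $\epsilon(b)\le Ce^{-\tau b}$. Also $\int(s-b)d\nu_b\le C/b$ and $\bar\nu_b(b+2/b)\ge c$. For $b'>b$ we have $\bar\nu_{b'}\ge\bar\nu_b$, and $\bar\nu_{b'}(s)\ge\{1+b(b'-b)/2\}\bar\nu_b(s)$ when $s\ge b'$.
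\end{lemma}

\noindent\textit{Proof.}
Let $z_\pm=(\pm y-b)/\tau$ and $G(z)=\Phi(z)+10\rE(z-1+\xi_1)_+^2$. Then $A=G(z_+)+G(z_-)$ and $\psi=\Phi(z_+)+\Phi(z_-)$. Checking $z\le-1$, $-1\le z\le0$ and $z\ge0$ separately gives
\[
G''(z)=-z\phi(z)+20\Phi(z-1)\ge0.4\Phi(z).
\]
The derivatives of $G$ and $\Phi$ of orders one and two are bounded by $C\{1+\min(z,0)^2\}G(z)$, and $(1+z^2)\Phi(z)$ increases on $z\le-2$. Also $G(z)-\Phi(z)\le C\{1+\max(z,0)^2\}\Phi(z-1)$ and $\Phi(z)^2\le C\Phi(z-1)$. These facts give (a).

The first three claims of (b) follow from $\phi(b+v)\le\phi(b)e^{-bv}$ and Mills' ratio. For $x>b$, $\partial_b\log a_b(x)\ge-4/\tau$. Substituting $x=b+v$ shows that $\partial_b\log\int a_b\phi\le-b$. Hence $\partial_b\log\bar\nu_b(s)\ge b-4/\tau\ge b/2$ for $s>b$. $\Box$

\medskip
Put
\[
H(b)=\frac{\sum_jA(b,U_j)}{N\Psi(b)},\qquad \bar H(b)=\frac{H(b)}{1+\epsilon(b)}.
\]
These are even convex functions of $U$, and $\rE\{\bar H(b)f\}=N^{-1}\sum_i\nu_b([f]_i)$. Take $b_0<b_1<\cdots$ and even log-concave functions $1=F_{-1}\ge F_0\ge F_1\ge\cdots\ge0$. Summation by parts gives
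\begin{equation}\label{tel}
\sum_{l\le r}\rE\{\bar H(b_l)(F_{l-1}-F_l)\}=\alpha-\rE\{\bar H(b_r)F_r\}-\frac1N\sum_i\sum_{l<r}D_{il},
\end{equation}
where $D_{il}=(\nu_{b_l}-\nu_{b_{l+1}})([F_l]_i)\ge0$ by Lemma \ref{basic}(b). Taking $F_r=1\{\max_{l\le r}\bar H(b_l)\le L\}$ yields
\begin{equation}\label{max}
\rP\{\max_l\bar H(b_l)>L\}\le\alpha/L .
\end{equation}
This is the argument of Wei (2026), with a different majorant.

\pf{Large ranks.}
Let $b_0=\Psi^{-1}(\sqrt\alpha)$. Since $K/N\le\alpha^{0.9}$, we have $u-b_0\ge2$. Take an equally spaced grid $b_0<\cdots<b_R=u$ with spacing $\delta\in[t^{-12}/2,t^{-12}]$. Put $k_r=N\Psi(b_r)$, $H_r=H(b_r)$, $\omega=t^{-10}$, $\eta=t^{-13}$ and $L_0=1-\omega$. Define
\[
F_r(L)=\prod_{l\le r}\Phi\{(L-H_l)/\eta\},\qquad F_r=F_r(L_0),\qquad F=F_R .
\]
These functions are even in $U$ and jointly log-concave in $(U,L)$. A factor is $\iota$ when $H_l\ge L+\omega/2$, and is $1-\iota$ when $H_l\le L-\omega/2$. With these $F_r$ in (\ref{tel}), let
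\[
\pi_r=1-\rE F_r,\quad \pi=\pi_R,\quad h_{ir}=[F_r]_i,\quad d_{ir}=\nu_{b_r}(h_{ir}),\quad
\Delta_1=\frac1N\sum_i\sum_{r<R}D_{ir}.
\]

\begin{lemma}\label{large}
(a) $F\cdot\rP\{P_{(k)}\le k/N\text{ for some }K<k\le m\mid U\}=\iota$.

(b) If $d_{ir}<1/2$, then $\sum_lD_{il}\ge c/b_r^3$.

(c) $\pi\preceq\Delta_1$ and $\pi\le\alpha-\rE\{\bar H(u)F\}-\Delta_1/2+\iota$.
\end{lemma}

\noindent\textit{Proof.}
(a) We may assume that every $H_r\le1-\omega/2$. If $b_r\le t_k<b_{r+1}$, a crossing at rank $k$ requires more than $k_{r+1}\ge k_r(1-\omega/4)$ of the $|Z_j|$ to reach $b_r$. Their conditional mean number is at most $k_r(1-\omega/2)$. Chernoff's bound gives probability at most $\exp(-c\omega^2K)$.

(b) We first record two estimates. The first is that, for $r<R$,
\begin{equation}\label{rate}
d_{ir}\ge1/2\quad\Longrightarrow\quad h_{ir}(0)-d_{ir}\le Cb_rD_{ir}/\delta .
\end{equation}
To see this, let $h=h_{ir}$, $x=b_{r+1}$ and $I=\int_x^\infty|h'|\bar\nu_{b_r}$. Lemma \ref{basic}(b) gives $D_{ir}\ge b_r\delta I/2$. By (\ref{lip}), $h(x)\ge1/4$, so (\ref{slope}) with $v=1/b_r$ gives $h(0)-h(x)\le Cb_r^2I$. Finally, $h(0)-d_{ir}\le h(0)-h(x)+I$.

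The second estimate compares nearby levels. Let $l<r$, $b_r(b_r-b_l)\le0.01$ and $\theta=4b_r(b_r-b_l)+2\omega$. Since $H_j\le(k_l/k_j)H_l$ for $j>l$,
\begin{equation}\label{shift}
F_r\ge F_l(L_0-\theta)-\iota .
\end{equation}
Indeed, either $H_l>L_0-\theta+\omega$, and then $F_l(L_0-\theta)=\iota$, or all the additional factors of $F_r$ are $1-\iota$.

The function $[F_l(L)]_i(s)$ is jointly log-concave in $(s,L)$. By (\ref{max}), it is at least $1/2$ at $(0,1/2)$. Put $\gamma=\theta/(L_0-1/2)$ and interpolate between this point and $(s/(1-\gamma),L_0)$. With (\ref{lip}) and (\ref{shift}), this gives
\[
h_{ir}(s)\ge h_{il}(s)-C\theta(1+s)-\iota,\qquad s\ge0.
\]
Since $|d_{ir}-h_{ir}(b_r)|\le C/b_r$, we conclude that
\begin{equation}\label{slow}
d_{il}\le d_{ir}+0.1\quad\text{whenever }0\le b_r-b_l\le c/b_r^2 .
\end{equation}

The sequence $d_{ir}$ is nonincreasing in $r$. It starts at $d_{i0}\ge0.9$, because $\rE(H_0\mid Z_i=b_0)\le C\sqrt\alpha(1+b_0^2)$. Also $h_{ir}(0)\ge1-\pi\ge0.9$ by (\ref{max}). It suffices to consider the first $r$ with $d_{ir}<1/2$. By (\ref{slow}), at least $c/(b_r^2\delta)$ preceding indices $l$ have $d_{il}\in[0.5,0.6]$. Summing (\ref{rate}) over them proves (b).

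(c) The difference $F_{r-1}-F_r$ is $\iota$ unless $H_r\ge1-2\omega$. Therefore, with $e_r=2\omega+\epsilon(b_r)$ and $\pi_{-1}=0$,
\begin{equation}\label{stop}
\rE\{\bar H(b_r)(F_{r-1}-F_r)\}\ge(1-e_r)(\pi_r-\pi_{r-1})-\iota .
\end{equation}
By (\ref{tel}), $\pi_r\le2N^{-1}\sum_i(1-d_{ir})+\iota$. Apply (b) to the indices with $d_{ir}<1/2$. For the others use (\ref{rate}) and $1-h_{ir}(0)\le\pi_r$. After absorbing the term $2\alpha\pi_r$, we obtain
\[
\pi_r\le Cb_r^3\Delta_1+\frac{Cb_r}{N\delta}\sum_iD_{ir}+\iota,\qquad r<R .
\]
Since $\pi_r$ increases with $r$, averaging over the next unit interval of thresholds gives
\begin{equation}\label{pir}
\pi_r\le Cb_r^3\Delta_1+\iota\quad\text{if }b_r\le u-1 .
\end{equation}
Averaging instead over $[u-t^{-7},u)$ gives an index $l$ in that window with $\pi_l\le Ct^8\Delta_1+\iota$.

To pass from $\pi_l$ to $\pi$, note that $\rE F_l(L)=\rP(H_j+\eta\xi'_j\le L,\ j\le l)$ for independent standard normal $\xi'_j$. Thus $f(L)=\Phi^{-1}\{\rE F_l(L)\}$ is concave by Ehrhard's inequality, and $f(1/2)\ge0$. By (\ref{shift}) with $\theta\le Ct^{-6}$,
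\[
\pi\le\bPhi\{(1-3\theta)f(L_0)\}+\iota\le2\pi_l+\iota .
\]
The last step follows by treating $f(L_0)\le t^2$ and $f(L_0)>t^2$ separately. Hence $\pi\le Ct^8\Delta_1+\iota$. Together with (\ref{pir}), this gives
\[
\sum_re_r(\pi_r-\pi_{r-1})\le C\Big\{t^8(\omega+e^{-\tau u})+\sum_{j\ge0}(b_0+j+1)^3e^{-\tau(b_0+j)}\Big\}\Delta_1+\iota\le\frac{\Delta_1}2+\iota .
\]
Now sum (\ref{stop}) and use (\ref{tel}). $\Box$

\pf{Small ranks.}
Fix $i$ and put $\Lambda_l=\sum_{j\ne i}A(t_l,U_j)$. Let $T_1<T_2<\cdots$ be the arrival times of $\Pi$. For $2\le k\le K$, define
\[
B_{ik}=\rP\{\Pi(\Lambda_l)\le l-2,\ k\le l\le K\mid U\}=\rP\{T_{l-1}>\Lambda_l,\ k\le l\le K\mid U\}.
\]
Set $B_{i1}=0$ and $B_{i,K+1}=1$. The arrival times have a log-concave joint density, so $B_{ik}$ is log-concave and nonincreasing in $\Lambda$. It is therefore even and log-concave in $U$. Adding a Poisson point can only destroy the defining event, so the first two derivatives of $\log B_{ik}$ in $\Lambda$ are bounded. We need four more facts.

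\begin{itemize}
\item[(i)] $B_{iK}F=F-\iota$, by a Poisson tail bound.

\item[(ii)] If $\Lambda_K\le K$, then $B_{i,k+1}\le(1+K)B_{ik}$ for $2\le k<K$. Indeed, on the difference of the two events $\Pi(\Lambda_k)=k-1$. Deleting one of these points gives the event defining $B_{ik}$, and the Mecke formula applies.

\item[(iii)] $\rE(B_{i2}F)\ge3/4$. By (\ref{max}), with probability at least $1-\sqrt\alpha$ we have $\Lambda_l\le2l\sqrt\alpha$ for all $l\le K$. In that case $1-B_{i2}\le\sum_{l\ge2}(4e\sqrt\alpha)^{l-1}$.

\item[(iv)] Suppose that $\Lambda_K\le K-3$, and let $k$ be the largest index in $[2,K]$ with $\Lambda_k\ge k-2$. Then $B_{ik}\ge-\partial B_{ik}/\partial\Lambda_k\ge cK^{-2}$. Indeed,
\[
-\frac{\partial B_{ik}}{\partial\Lambda_k}=\rP\{\Pi(\Lambda_k)=k-2\}\,\rP\{\Pi(\Lambda_l-\Lambda_k)<l-k,\ k<l\le K\},
\]
with $U$ held fixed. Here $k-2\le\Lambda_k<k-1$ and $\Lambda_l-\Lambda_k<l-k$. Stirling's formula and Tak\'acs' identity bound the two factors.
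\end{itemize}

Let $\mu_k$ be the law of $|Z_1|$ given $|Z_1|>t_k$. Put $f_{ik}=[B_{ik}F]_i$ and
\[
D^*_{ik}=(\mu_k-\mu_{k-1})(f_{ik})\ge0,\qquad
\Delta_2=\frac1N\sum_i\sum_{k=2}^KD^*_{ik},\qquad\Delta=\Delta_1+\Delta_2 .
\]
Also define
\[
w_x(s)=\min\{1,\phi(x)/\phi(s)\},\quad w=w_u,\quad
\kappa(x)=\sum_{i\ne j}\rho_{ij}^2\,\rE\big[w(Z_i)1\{|Z_j|>x\}F\big].
\]

\begin{lemma}\label{small}
$\sum_i\rE\{w(Z_i)(1-F)\}\preceq\Delta$ and $\kappa(u)\preceq\Delta$.
\end{lemma}

\noindent\textit{Proof.}
Let $W(s)=w(s)\phi(s)=\phi\{\max(s,u)\}$ for $s\ge0$, and let $J_{ik}=\int_0^\infty W|f_{ik}'|$. We first show that
\begin{equation}\label{J}
\sum_i\sum_{k=2}^KJ_{ik}\preceq\Delta .
\end{equation}
Write $\bar\mu_1$ for the tail function of $\mu_1$. Comparing tails gives
\[
D^*_{ik}\ge K^{-2}\int_t^\infty\bar\mu_1|f_{ik}'|,\qquad
NJ_{ik}\preceq f_{ik}(0)-f_{ik}(t)+\int_t^\infty\bar\mu_1|f_{ik}'| .
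\]
If $f_{ik}(t)\ge1/(8K)$, then (\ref{slope}) shows that
\begin{equation}\label{drop}
f_{ik}(0)-f_{ik}(t)\le t^CD^*_{ik},
\end{equation}
and so $NJ_{ik}\preceq D^*_{ik}$. This handles all $k$ when $f_{i2}(t)\ge1/4$.

Suppose that $f_{i2}(t)<1/4$. Since $NJ_{ik}\le t^C$ in any case, it suffices to show that $i$ contributes at least $t^{-C}/N$ to $\Delta$. If $d_{iR}<1/2$, this is Lemma \ref{large}(b). Otherwise $f_{iK}(t)\ge0.4$, by (i) and (\ref{lip}). Take the largest $k<K$ with $f_{ik}(t)<1/4$. Then $f_{ik}(t)\ge1/(8K)$ by (ii), and $f_{ik}(0)\ge3/4$ by (iii). So (\ref{drop}) gives $D^*_{ik}\ge t^{-C}$. This proves (\ref{J}).

By (i), $1-h_{iR}(s)\le\pi+\iota+f_{iK}(0)-f_{iK}(s)$. Since $\int_s^\infty W\le CtW(s)$,
\[
\rE\{w(Z_i)(1-F)\}\preceq\pi/N+J_{iK}.
\]
The first assertion follows from (\ref{J}) and Lemma \ref{large}(c).

For the second, fix $i$. Let $\mathcal E_k$ be the event that (iv) applies and selects the index $k$. Outside the union of these events, $F=\iota$. We have $A''(t_k,y)\ge c\psi(t_k,y)\ge t^{-C}\psi(u,y)$, because $t_k-u\le C(\log t)/t$. Hence (iv) gives, in the matrix order,
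\[
-\nabla^2\log(B_{ik}F)\ \ge\ \Omega=t^{-C}1_{\mathcal E_k}\,\mathrm{diag}\big[\psi(u,U_j)1\{j\ne i\}\big].
\]
Increasing $C$ if necessary, we may assume that $\mathrm{tr}\,\Omega\le1$.

Given $Z_i=s$, write $U=sa+Mz$ with $z$ standard normal. Here $a_j=\rho_{ij}$ for $j\ne i$, and the diagonal entries of $MM'$ are at most one. For every vector $v$,
\[
|v|^2+(a+Mv)'\Omega(a+Mv)\ge a'\Omega a/2 .
\]
Put $V=-\log f_{ik}$. The Brascamp--Lieb inequality, with $B_{ik}\ge cK^{-2}$ on $\mathcal E_k$, gives
\[
n_k(s):=\rE\Big\{F1_{\mathcal E_k}\sum_{j\ne i}\rho_{ij}^2\psi(u,U_j)\,\Big|\,Z_i=s\Big\}\le t^Cf_{ik}(s)V''(s).
\]
Let $s_1=\sup\{s\le t^2:f_{ik}(s)\ge e^{-t^3}\}$. Since $n_k\le t^Cf_{ik}$, we have $\int_{s_1}^\infty Wn_k=\iota$. On $[0,s_1]$, (\ref{lip}) gives $V'\le Ct^{3/2}$, and $|W'|\le t^2W$. Integration by parts yields
\[
\int_0^{s_1}Wf_{ik}V''=\iota+\int_0^{s_1}(-W'+WV')|f_{ik}'|\preceq J_{ik}.
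\]
Sum over $k$ and $i$, and use (\ref{J}) and the conditional independence of $Z_i$ and $Z_j$ given $U$. $\Box$

\medskip
The next lemma shows that these quantities become much smaller when one coordinate must exceed $u$ by a fixed amount.

\begin{lemma}\label{rare}
$\kappa(u+\tau/4)\preceq e^{-ct}\Delta$ and $\sum_l\rE[1\{|Z_l|>u+\tau/2\}(1-F)]\preceq e^{-ct}\Delta$.
\end{lemma}

\noindent\textit{Proof.}
Fix $i\ne j$ and let $\rho=\rho_{ij}$, so that $|\rho|\le1-\lam$. The function $\rE(F\mid Z_i=s,Z_j=x)$ is even and log-concave. It therefore does not decrease when $(s,x)$ is multiplied by $\theta=u/(u+\tau/4)$. In $\kappa$, it is integrated against a multiple of
\[
W(|s|)\exp[-(x-\rho s)^2/\{2(1-\rho^2)\}].
\]
Neither factor decreases under this scaling, and $1-\theta^2\ge c/t$. Let $|x|>u+\tau/4$. If $|s|\le(1+\lam)u$, then $|x-\rho s|\ge\lam^2u$, and the second factor is multiplied by at least $e^{ct}$. Otherwise the first factor is. A change of variables gives $\kappa(u+\tau/4)\le2e^{-ct}\kappa(u)$, and Lemma \ref{small} proves the first claim.

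Let $F^{(l)}\ge F$ be obtained by deleting the $l$th summand from every $H_r$. When $|U_l|\le t^2$, this changes the argument of each of the at most $Ct^{13}$ factors by at most $Ct^{-23}$. Hence
\[
F^{(l)}\le2F+\iota,\qquad 1-F\le2(1-F^{(l)})+\iota .
\]
Put $v_l=1-[F^{(l)}]_l$, which is nondecreasing on $[0,\infty)$. Its second derivative is a conditional expectation of the second derivative of $-F^{(l)}$ in the direction $(\rho_{lj})_j$. That derivative is $\iota$ if one of the reduced sums $H_r$ exceeds one. Otherwise Lemma \ref{basic}(a) and the Cauchy--Schwarz inequality apply. We get
\[
|v_l''(s)|\preceq\rE\Big\{F^{(l)}\sum_{j\ne l}\rho_{lj}^2\sum_rA(b_r,U_j)/k_r\,\Big|\,Z_l=s\Big\}.
\]
At some point of $[u,u+1/t]$, $v_l'\le tv_l(u+1/t)$. Taylor's formula at that point gives, for $s>u+\tau/2$,
\[
v_l(s)\le(1+ts)v_l(u+1/t)+s\int_u^s|v_l''| .
\]
Integrate against $\phi$ over $s>u+\tau/2$. The first term contributes at most $t^Ce^{-ct}\rE\{w(Z_l)(1-F)\}$, by monotonicity of $v_l$. The second contributes at most
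\[
\int_u^\infty\phi\{\max(s,u+\tau/2)\}|v_l''(s)|ds\le\int_u^\infty\big[e^{-\tau u/4}+1\{s>u+\tau/4\}\big]\phi(s)|v_l''(s)|ds .
\]
For $|y|\le t^2$ we have $A(b_r,y)\le Ct^4\psi(b_r,y)$, and $1\{|x|>b_r\}/k_r\le Cw(x)$. The sum of the last integrals over $l$ is therefore $\preceq e^{-\tau u/4}\kappa(u)+\kappa(u+\tau/4)$. The first claim and Lemma \ref{small} finish the proof. $\Box$

\pf{Comparison with the Poisson model.}
The \emph{true configuration} of coordinate $j$ has one point, at level $\min\{k:|Z_j|>t_k\}$, if $|Z_j|>u$. Otherwise it is empty. Its \emph{Poisson configuration} is a Poisson process on $\{1,\ldots,K\}$ with cumulative intensity $A(t_k,U_j)$. Configurations are independent across $j$ given $U$.

For a collection of configurations, let $M_k$ be the number of points at levels up to $k$. Let $\hat k$ be the largest $k\le K$ with $M_k\ge k$, or zero if there is none. Put
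\[
\Upsilon=\frac{M_{\hat k}}{\hat k}\,1\{\hat k\ge1\}=1\{\hat k\ge1\}+(M_K-K)_+/K .
\]
Adding a point changes $\Upsilon$ by at most one. We use the leave-one-out representation familiar from Benjamini and Yekutieli (2001). A point at level $l$ contributes $1\{l\le k^+\}/k^+$ to $\Upsilon$, where $k^+$ is the largest $k\le K$ such that at least $k-1$ other points have level at most $k$.

Let $q(U)$ be the conditional mean of $\Upsilon$ for the true configurations, and let
\[
q^\circ(U)=\sum_i\sum_{k=1}^K\frac{\psi(t_k,U_i)}k\,(B_{i,k+1}-B_{ik}).
\]
Write $\rE_I$ for expectation when $\Sigma=I$, with the same $\tau$. The representation above gives
\begin{equation}\label{indep}
\rE_Iq=\rE_Iq^\circ=\alpha .
\end{equation}
For general $\Sigma$, summation by parts gives
\begin{equation}\label{main}
\rE(q^\circ F)=\rE(H^\circ F)-\Delta_2,\qquad H^\circ=K^{-1}\sum_j\psi(u,U_j).
\end{equation}

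\begin{lemma}\label{rem}
$|\rE\{(q-q^\circ)F\}|\preceq e^{-ct}\Delta$.
\end{lemma}

\noindent\textit{Proof.}
Write $A_j=A(u,U_j)$. Call $g(U_{-l})$ \emph{admissible} if it is the conditional mean of a $[-1,1]$-valued function of the configurations $j\ne l$. Each configuration may be true, Poisson or independent of $U$. Such a function is even. Differentiating the laws of the configurations and using Lemma \ref{basic}(a) gives, for $j\ne k$,
\begin{equation}\label{adm}
|\partial_jg|\le t^CA_j,\qquad|\partial_j\partial_kg|\le t^CA_jA_k,\qquad|\partial_j^2g|\le t^C(A_j+A_j^2).
\end{equation}

\textit{Step 1: the form of the remainder.}
Let $\tilde q$ be the analogue of $q$ for the Poisson configurations. Replace the true configurations by Poisson ones, one at a time. With all others fixed, replacing the $l$th changes the mean of $\Upsilon$ by at most $A_l-\psi(u,U_l)+2A_l^2$. Here we use that $(A-\psi)(t_k,y)$ increases with $k$.

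By the Mecke formula, $\tilde q=\sum_l\rE\{A(t_{k^+},U_l)/k^+\mid U\}$, with $k^+$ computed from all the Poisson points. The $l$th term of $q^\circ$ has $\psi$ in place of $A$ and omits the $l$th configuration. With the other configurations fixed, the two terms differ by at most $A_l-\psi(u,U_l)+A_l^2$.

By Lemma \ref{basic}(a), $q-q^\circ$ is thus a sum, with two terms for each $l$, of functions
\begin{equation}\label{form}
d(U_l)\,g_{U_l}(U_{-l}),\qquad d(y)=C(1+y^4)\psi(u+\tau,y).
\end{equation}
Each $g_y$ is admissible. This decomposition does not depend on $\Sigma$.

\textit{Step 2: conditioning on one coordinate.}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to one on $[0,1]$ and to zero on $[2,\infty)$. Put
\[
\chi_l=\chi\Big(\sum_{j\ne l}A_j/K\Big),\qquad
\Gamma_l=1\Big\{\sum_{j\ne l}A_j\le2K\Big\}\sum_{j\ne l}\rho_{lj}^2A_j .
\]
If $\chi_l<1$ then $F=\iota$, so $|F-\chi_l|\le1-F+\iota$. We claim that, for $x\in\{u,u+\tau\}$ and admissible $g_y$,
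\begin{equation}\label{one}
\int(1+y^4)\psi(x,y)\big|\rE(\chi_lg_y\mid U_l=y)-\rE(\chi_lg_y)\big|\,\rP(U_l\in dy)\preceq\rE\{w_x(Z_l)\Gamma_l\}.
\end{equation}
For fixed admissible $g$, the function $y\mapsto\rE(\chi_lg\mid U_l=y)$ is even. By (\ref{adm}) and Cauchy--Schwarz, its second derivative is bounded by $t^C\gamma(y)$, where $\gamma(y)=\rE(\Gamma_l\mid U_l=y)$. The absolute difference in (\ref{one}) is therefore at most $t^C\{J(y)+\rE J(U_l)\}$, with $J(y)=|y|\int_0^{|y|}\gamma$.

Both $J(y)$ and $(1+y^4)\psi(x,y)$ increase with $|y|$. So the term $\rE J(U_l)$ contributes no more than the term $J(y)$. Hence the left side of (\ref{one}) is
\[
\preceq\int_0^\infty\rP(|Z_l|>x,|U_l|>y)\gamma(y)dy .
\]
Let $p(y\mid s)$ be the normal density of $U_l$ given $Z_l=s$. For $y\ge0$ and $s\ge1$,
\[
\rP(|U_l|>y\mid Z_l=s)\le2\int_{-\infty}^sp(y\mid s')ds'\le C\int_0^sp(y\mid s')ds' .
\]
Thus $\rP(|Z_l|>x,|U_l|>y)\le C\int w_x(s)\phi(s)p(y\mid s)ds$. Since $Z_l$ is independent of $U_{-l}$ given $U_l$, this proves (\ref{one}).

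Now $\Gamma_l\le F\sum_{j\ne l}\rho_{lj}^2A_j+2K(1-F)$, and $w_{u+\tau}(s)\le e^{-\tau u/2}w(s)+1\{|s|>u+\tau/2\}$. Lemmas \ref{basic}(a), \ref{small} and \ref{rare} therefore give
\begin{equation}\label{sums}
\sum_l\rE\{w(Z_l)\Gamma_l\}\preceq\Delta,\qquad\sum_l\rE\{w_{u+\tau}(Z_l)\Gamma_l\}\preceq e^{-ct}\Delta .
\end{equation}

\textit{Step 3: comparison with independence.}
We show that every admissible $g$ satisfies
\begin{equation}\label{dec}
|\rE(\chi_lg)-\rE_Ig|\preceq\Delta .
\end{equation}
Obtain $g^{j}$ from $g$ by replacing $U_1,\ldots,U_j$ with mutually independent copies and integrating them out. Then $g^0=g$ and $g^m=\rE_Ig$. For $j\ne l$, subtract from $g^{j-1}$ its value when the $j$th configuration is empty. At $U_j=y$, the difference has the form $2A(u,y)e_y(U_{-j})$ with $e_y$ admissible. Consequently
\[
\rE\{\chi_j(g^{j-1}-g^j)\}=\int2A(u,y)\big\{\rE(\chi_je_y\mid U_j=y)-\rE(\chi_je_y)\big\}\rP(U_j\in dy).
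\]
By (\ref{one}), this is $\preceq\rE\{w(Z_j)\Gamma_j\}$ in absolute value. Replacing $\chi_j$ by $F$ costs at most $2\rE\{(A_j+\rE A_j)(1-F)\}+\iota$. Sum over $j$ and use (\ref{sums}), Lemma \ref{small} and $\pi\preceq\Delta$. This gives $|\rE(Fg)-(1-\pi)\rE_Ig|\preceq\Delta$, and (\ref{dec}) follows.

\textit{Step 4: summation.}
Multiply a term (\ref{form}) by $F$ and take expectations. First replace $F$ by $\chi_l$. Then remove the conditioning on $U_l$ by (\ref{one}), and pass to independence by (\ref{dec}). Summed over all terms, the three errors are respectively
\[
\preceq\sum_l\rE\{d(U_l)(1-F)\},\qquad\preceq\sum_l\rE\{w_{u+\tau}(Z_l)\Gamma_l\},\qquad\preceq\Delta\sum_l\rE d(U_l).
\]
Each is $\preceq e^{-ct}\Delta$. This follows from Lemma \ref{rare}, from (\ref{sums}), and from $m\Psi(u+\tau)\le Ke^{-\tau u}$, respectively. What remains is $\rE_I(q-q^\circ)$, which is zero by (\ref{indep}). $\Box$

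\pf{Very small correlations.}
The terms $\iota$ make a separate argument necessary near the identity. Wei (2026) has a local result of this kind for fixed $m$. We need an explicit neighborhood.

\begin{lemma}\label{local}
If $0<\max_{i\ne j}|\rho_{ij}|\le N^{-4}$, then $Q_\Sigma(\alpha)<\alpha$.
\end{lemma}

\noindent\textit{Proof.}
Let $E=\Sigma-I$, and let $\varrho\le N^{-3}$ be its Frobenius norm. Expand the likelihood ratio of $N(0,\Sigma)$ to $N(0,I)$ in Hermite polynomials. The squared norm of the part of degree $2k$ is the coefficient of $z^k$ in $\det(I-zE^2)^{-1/2}$, which is at most $\varrho^{2k}$. The rejection event $\mathcal A$ is invariant under coordinate sign changes and permutations. Hence
\[
Q_\Sigma(\alpha)\le\alpha+\tfrac14\varrho^2c_2+2\varrho^3,\qquad c_2=\rE_I\{1_{\mathcal A}(Z_1^2-1)(Z_2^2-1)\}.
\]
Write $1_{\mathcal A}=\sum_l1\{P_l\le R_l/N\}/R_l$, where $R_l$ is the largest crossing rank after $P_l$ is set to zero. The terms $l\ge3$ contribute zero to $c_2$. With $\zeta_k=\rE(Z_1^2-1\mid|Z_1|>t_k)$, we get
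\[
c_2=2N^{-1}\rE_I\{(Z_2^2-1)\zeta_{R_1}\}.
\]
The sequence $\zeta_k$ decreases, and $R_1$ is nondecreasing in $|Z_2|$. The conditional expectation given $Z_3,\ldots,Z_m$ is therefore nonpositive.

By the Simes inequality under independence, with probability at least $1-3\alpha$ the $k$th smallest of $P_3,\ldots,P_m$ exceeds $(k+2)/N$ for every $k$. On this event $R_1=1+1\{P_2\le2/N\}$, and the conditional expectation is $-2(\zeta_1-\zeta_2)\zeta_2/N$. Since $\zeta_k\ge t_k^2$, we have $\zeta_1-\zeta_2\ge1/2$ and $\zeta_2\ge1$. Thus $c_2\le-N^{-2}$, and the lemma follows. $\Box$

\pf{Proof of Theorem \ref{thm}.}
The conditional probability of a crossing at some rank $k\le K$ is at most $q(U)$. By Lemma \ref{large}(a),
\[
Q_\Sigma(\alpha)\le\pi+\rE(qF)+\iota .
\]
Lemma \ref{large}(c), identity (\ref{main}) and Lemma \ref{rem} now give
\[
Q_\Sigma(\alpha)\le\alpha-\Delta/2+\rE[\{H^\circ-\bar H(u)\}F]+t^Ce^{-ct}\Delta+\iota .
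\]
Both $H^\circ$ and $\bar H(u)$ have mean $\alpha$. Hence, by Lemmas \ref{basic}(a) and \ref{rare},
\[
\rE[\{H^\circ-\bar H(u)\}F]\le\rE[\{H(u)-H^\circ\}(1-F)]\preceq e^{-ct}\Delta .
\]
For sufficiently small $\alpha$, we conclude that
\begin{equation}\label{final}
Q_\Sigma(\alpha)\le\alpha-\Delta/4+\iota .
\end{equation}

Suppose that $|\rho_{ij}|>N^{-4}$ for some $i\ne j$. Since $w\ge c/N$, Lemma \ref{small} gives
\[
\frac KN=\rE[1\{|Z_j|>u\}F]+\rE[1\{|Z_j|>u\}(1-F)]\preceq N^9\kappa(u)+\Delta\preceq N^9\Delta .
\]
Thus $\Delta\ge N^{-11}$. This dominates $\iota$, because $\log N\le t^2$. So (\ref{final}) gives $Q_\Sigma(\alpha)<\alpha$. Lemma \ref{local} covers every other $\Sigma\ne I$, and $Q_I(\alpha)=\alpha$. All smallness requirements on $\alpha$ involved only $\lam$. $\Box$

\pf{Proof of Corollary \ref{cor}.}
Apply Theorem \ref{thm} to the $m=p-|S|$ null statistics. With probability at least $1-\alpha$, for every $k$, at most $k-1$ null $p$-values are at or below $k\alpha/p$. This gives (a). The Hochberg and Hommel procedures reject a true null only if the Simes test of all true nulls rejects, which gives (b).

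For (c), we use the observation of Su (2018) that $\mathrm{FDP}\ge x$ forces the Simes test of the nulls to reject at level $v/x$. Integrating the tail bound over $x\in[v/\alpha_0,1]$, and bounding the probability by one for smaller $x$, gives the FDR bound. For (d), apply the theorem to the statistics $(\hat\beta_j-\beta_j)/\sigma_j$. $\Box$

\section*{References}
\begingroup\small\parindent0pt\parskip2pt

Benjamini, Y. and Hochberg, Y. (1995). \textit{J. R. Statist. Soc.} B 57, 289--300.

Benjamini, Y. and Yekutieli, D. (2001). \textit{Ann. Statist.} 29, 1165--1188.

Blanchard, G., Neuvial, P. and Roquain, E. (2020). \textit{Ann. Statist.} 48, 1281--1303.

Brascamp, H. J. and Lieb, E. H. (1976). \textit{J. Funct. Anal.} 22, 366--389.

Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

Ehrhard, A. (1983). \textit{Math. Scand.} 53, 281--301.

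Goeman, J. J. and Solari, A. (2011). \textit{Statist. Sci.} 26, 584--597.

Hochberg, Y. (1988). \textit{Biometrika} 75, 800--802.

Hommel, G. (1988). \textit{Biometrika} 75, 383--386.

Huang, J., Ma, S., Zhang, C.-H. and Zhou, Y. (2013). Semi-penalized inference with direct false discovery rate control in high-dimensions. arXiv:1311.7455.

Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.

Pr\'ekopa, A. (1973). \textit{Acta Sci. Math. (Szeged)} 34, 335--343.

Samuel-Cahn, E. (1996). \textit{Biometrika} 83, 928--933.

Sarkar, S. K. (1998). \textit{Ann. Statist.} 26, 494--504.

Simes, R. J. (1986). \textit{Biometrika} 73, 751--754.

Su, W. J. (2018). The FDR-linking theorem. arXiv:1812.08965.

Tak\'acs, L. (1967). \textit{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, New York.

Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.

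Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.

\endgroup
\end{document}
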